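# A short proof of consistency and asymptotic normality for the Nguyen–Shirikyan viscosity estimator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nguyen and Shirikyan proved that the enstrophy-based estimator of the viscosity of a randomly forced 2D channel flow is strongly consistent, and asymptotically normal with rate $t^{-1/4+\varepsilon}$. We give a short proof that also removes the $\varepsilon$. Normality follows from a scalar differential equation for a characteristic function and one telescoping sum. We quote no limit theorem and no mixing theorem.

## 1. The theorem and what is new

Let $D=(\mathbb R/a\mathbb Z)\times(-1,1)$. Let $H$ be the space of divergence-free fields in $L^2(D,\mathbb R^2)$ whose normal component vanishes on $\partial D$, and let $\Pi$ be the orthogonal projection onto $H$. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the $L^2$ norm and inner product. The no-slip Stokes operator $L=-\Pi\Delta$ has an orthonormal basis of smooth eigenfunctions $e_j$, with eigenvalues $0<\alpha_1\le\alpha_2\le\dots\to\infty$. Consider
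$$
du+\bigl(\nu Lu+\Pi(u\cdot\nabla)u\bigr)\,dt=d\zeta,\qquad \zeta_t=\sum_j b_j\beta_j(t)e_j, \tag{1}
$$
where the $\beta_j$ are independent Brownian motions, $b_j\ge0$, and $0<B:=\sum_j b_j^2<\infty$. The estimator is
$$
\hat\nu_t=\frac{Bt}{2}\Bigl(\int_0^t\|\nabla u_s\|^2ds\Bigr)^{-1}.
$$

Fix any $\varkappa\in(0,\alpha_1/(2B)]$; this range does not depend on $\nu$. Let $\lambda$ be the law of $u_0$, and put
$$
\gamma=\varkappa\nu,\qquad W(v)=e^{\gamma\|v\|^2},\qquad \Lambda=\int_H W\,d\lambda\in[1,\infty].
$$
Constants $C,c>0$ may depend on $\nu,a,\varkappa,(b_j)$, but never on time or on the initial condition. Let $\Phi_\sigma$ be the distribution function of the centred normal law with variance $\sigma^2$.

**Theorem.** *Let $\nu,a>0$ and $\lambda$ be arbitrary.*

**(a)** *Almost surely, $\hat\nu_t$ is well defined for all $t>0$.*

**(b)** *For each $\varepsilon\in(0,\frac12)$ there is an almost surely finite random time $T\ge1$ such that*
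$$
|\hat\nu_t-\nu|\le t^{-1/2+\varepsilon}\quad(t\ge T),\qquad \mathbb E\,T^m\le C_{m,\varepsilon}\Lambda\quad(m\ge1).
$$

**(c)** *There is an integer $N=N(\nu,a,B,\varkappa)$ such that, if $b_1,\dots,b_N>0$, then for some $\sigma_\nu>0$ independent of $\lambda$,*
$$
\sup_{z\in\mathbb R}\bigl|\mathbb P\{\sqrt t\,(\hat\nu_t-\nu)\le z\}-\Phi_{\sigma_\nu}(z)\bigr|\le C\Lambda\,t^{-1/4}\qquad(t\ge1).
$$

### Previous results

Nguyen and Shirikyan [NS] proved (a) and (b). Assuming that all $b_j>0$, they proved (c) with the bound $C_\varepsilon(\Lambda)\,t^{-1/4+\varepsilon}$. The theorem above therefore contains their Main Theorem and its precise formulations. I know of no other proof of their result.

Their proof of (c) follows Shirikyan [S]. It needs:

1. a Berry–Esseen theorem for discrete-time martingales, adapted in [S] from [HH];
2. exponential moments of the martingale increments;
3. weighted Hölder regularity of the conditional variance;
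4. bounds on moments of every order for ergodic averages, taken from [S];
5. exponential mixing of the flow, on which item 4 rests.

For related Navier–Stokes models, Liu and Lu [LL] obtain rates by the same martingale route, and Komorowski and Walczuk [KW] prove a central limit theorem without a rate.

### What is new

The main point is that **items 1–4 are unnecessary**. They are replaced by the computation (8)–(10) below. Of item 5, that computation needs only the convergence of the *mean* of one quadratic function. It also gives the exponent $1/4$ and a constant linear in $\Lambda$. I do not claim that this exponent is optimal.

For (b), monotonicity of the observed integral reduces everything to one estimate at integer times. This replaces the three random times and the maximal estimates in [NS]. The short argument for (a) is theirs.

Sections 2–4 thus replace the whole proof in [NS], together with its imports from [S] and [HH]. Section 5 proves the required mixing estimate, which [NS] takes from the literature, so that no difficulty is left inside a citation. The ideas in that section are known. It is a streamlined case of the generalized coupling method [GMR, BKS] and of the weak Harris argument [HMS]. As usual for that method, finitely many forced modes suffice.

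The general idea of deriving an approximate differential equation for a characteristic function is that of the Stein–Tikhomirov method [T].

## 2. Preliminaries

We use Itô's formula, Girsanov's theorem, the Burkholder–Davis–Gundy (BDG) inequality, the maximal inequality for positive supermartingales, and the following textbook facts.

**Well-posedness** [KS, Chapter 2]. Equation (1) has a unique solution, with paths in $C(\mathbb R_+,H)\cap L^2_{\rm loc}(\mathbb R_+,H_0^1)$. It is a measurable function of $u_0$ and the noise, and it is a Markov process. We write $P_t$ for its semigroup and transition kernel. The same construction applies when a finite-rank linear feedback is added, as in Section 5 and in [GMR, BKS]. Itô's formula gives the energy identity
$$
\|u_t\|^2+2\nu\int_0^t\|\nabla u_s\|^2ds=\|u_0\|^2+Bt+2M_t,\qquad M_t=\int_0^t(u_s,d\zeta_s). \tag{2}
$$

**Poincaré and Ladyzhenskaya inequalities.** For $v,w\in H\cap H_0^1$,
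$$
\alpha_1\|w\|^2\le\|\nabla w\|^2,\qquad \|w\|_{L^4}^2\le c_D\|w\|\,\|\nabla w\|.
$$
Integration by parts also gives $((v\cdot\nabla)w,w)=0$.

**Esseen's smoothing inequality** [P, Chapter V, §1]. There is an absolute constant $K$ such that, for every real random variable $Y$ and all $\sigma,U>0$,
$$
\sup_z|\mathbb P\{Y\le z\}-\Phi_\sigma(z)|\le K\int_{-U}^{U}\bigl|\mathbb Ee^{iyY}-e^{-\sigma^2y^2/2}\bigr|\frac{dy}{|y|}+\frac{K}{\sigma U}. \tag{3}
$$

### Moments

We have $\langle M\rangle_t=\int_0^tq(u_s)\,ds$, where
$$
q(v):=\sum_jb_j^2(v,e_j)^2\le B\|v\|^2,\qquad\text{so that}\qquad 2\gamma q(v)\le\nu\|\nabla v\|^2. \tag{4}
$$
By (2) and (4), the Itô drift of $W(u_t)$ is
$$
\gamma W\bigl(B-2\nu\|\nabla u\|^2+2\gamma q\bigr)\le\gamma W\bigl(B-\nu\alpha_1\|u\|^2\bigr)\le C_0-W
$$
for some constant $C_0$. Applying localization and Fatou's lemma to $e^tW(u_t)$, we get
$$
P_tW\le e^{-t}W+C_0. \tag{5}
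$$
Thus $\mathbb EW(u_t)\le C\Lambda$. With the BDG and Hölder inequalities, this gives, for every $k\ge1$,
$$
\mathbb E\|u_t\|^{2k}\le C_k\Lambda,\qquad \mathbb E|M_t-M_s|^{2k}\le C_k\Lambda|t-s|^k. \tag{6}
$$

## 3. Proof of (a) and (b)

If $\int_0^t\|\nabla u_s\|^2ds=0$ for some $t>0$, then $u=0$ on $[0,t]$. By (1), $\zeta=0$ on $[0,t]$ as well. Since $B>0$, almost surely this happens for no $t>0$. This proves (a).

By (2),
$$
\hat\nu_t=\frac{\nu}{1-X_t/t},\qquad X_t:=t-\frac{2\nu}{B}\int_0^t\|\nabla u_s\|^2ds=\frac{\|u_t\|^2-\|u_0\|^2-2M_t}{B}. \tag{7}
$$
By (6), $\mathbb E|X_n|^{2k}\le C_k\Lambda n^k$ for integers $n\ge1$. Let $n_*$ be the supremum of the integers $n\ge1$ with $|X_n|>n^{(1+\varepsilon)/2}$, or $0$ if there are none. For $k>(m+1)/\varepsilon$, Markov's inequality gives
$$
\mathbb E\,n_*^m\le\sum_n n^m\,\mathbb P\{|X_n|>n^{(1+\varepsilon)/2}\}\le C_k\Lambda\sum_n n^{m-k\varepsilon}\le C_{m,\varepsilon}\Lambda .
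$$
In particular, $n_*$ is almost surely finite for every deterministic initial state, and hence for every $\lambda$.

Since $t-X_t$ is nondecreasing, $X_{n+1}-1\le X_t\le X_n+1$ for $t\in[n,n+1]$. Therefore $|X_t|\le3t^{(1+\varepsilon)/2}$ for $t\ge n_*+1$. Put $T=\max(n_*+1,t_0)$, where $t_0=t_0(\nu,\varepsilon)$ is large and deterministic. For $t\ge T$ we have $|X_t|\le t/2$, and (7) gives
$$
|\hat\nu_t-\nu|\le2\nu|X_t|/t\le6\nu\,t^{-1/2+\varepsilon/2}\le t^{-1/2+\varepsilon}.
$$
This proves (b). ∎

## 4. Proof of (c)

We need one fact about the long-time behaviour of the flow. It is proved in Section 5, where $N$ is specified.

**Proposition.** *If $b_1,\dots,b_N>0$, there is $\sigma>0$ such that $g:=q-\sigma^2$ satisfies*
$$
|P_tg(v)|\le Ce^{-ct}\,W(v)^{1/2}\qquad(t\ge0,\ v\in H).
$$

We may assume that $\Lambda<\infty$.

**Step 1: the characteristic function.** Fix $\theta\in\mathbb R$ and let $\varphi(t)=\mathbb Ee^{i\theta M_t}$. By Itô's formula, $\varphi$ is absolutely continuous and
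$$
\varphi'(t)=-\frac{\theta^2}{2}\bigl(\sigma^2\varphi(t)+\psi(t)\bigr),\qquad \psi(t):=\mathbb E\bigl[e^{i\theta M_t}g(u_t)\bigr]. \tag{8}
$$
Set $M_s=0$ for $s<0$, and telescope $e^{i\theta M_t}$ backwards in unit steps. Conditioning the $k$-th term on the past up to time $t-k$ gives
$$
\psi(t)=\mathbb E\,P_tg(u_0)+\sum_{0\le k<t}\mathbb E\Bigl[\bigl(e^{i\theta M_{t-k}}-e^{i\theta M_{t-k-1}}\bigr)\,P_kg(u_{t-k})\Bigr]. \tag{9}
$$
In the $k$-th term, the first factor has $L^2(\mathbb P)$ norm at most $C|\theta|\Lambda^{1/2}$, by (6). The second has $L^2(\mathbb P)$ norm at most $Ce^{-ck}\Lambda^{1/2}$, by the Proposition and (5). Summing over $k$ gives $|\psi(t)|\le C\Lambda(e^{-ct}+|\theta|)$.

Solving (8) with $\varphi(0)=1$, we obtain, uniformly in $t$,
$$
\bigl|\varphi(t)-e^{-\sigma^2\theta^2t/2}\bigr|\le\frac{\theta^2}{2}\int_0^te^{-\sigma^2\theta^2(t-s)/2}|\psi(s)|\,ds\le C\Lambda(\theta^2+|\theta|). \tag{10}
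$$

**Step 2: smoothing.** Let $t\ge1$, $Y=X_t/\sqrt t$ and $\bar\sigma=2\sigma/B$. By (6) and (7), the $L^1(\mathbb P)$ distance between $Y$ and $-2M_t/(B\sqrt t)$ is at most $C\Lambda/\sqrt t$. Taking $\theta=-2y/(B\sqrt t)$ in (10), we get
$$
\bigl|\mathbb Ee^{iyY}-e^{-\bar\sigma^2y^2/2}\bigr|\le C\Lambda|y|/\sqrt t\qquad(|y|\le\sqrt t).
$$
Now (3) with $U=t^{1/4}$ gives
$$
\sup_z|\mathbb P\{Y\le z\}-\Phi_{\bar\sigma}(z)|\le C\Lambda t^{-1/4}. \tag{11}
$$

**Step 3: change of variable.** By (7),
$$
\sqrt t\,(\hat\nu_t/\nu-1)=\frac{Y}{1-Y/\sqrt t},
$$
and the denominator is positive by (a). Let $F$ be the distribution function of this variable. For $|z|\le\sqrt t/2$,
$$
F(z)=\mathbb P\{Y\le z'\},\qquad z'=\frac{z}{1+z/\sqrt t}.
$$
Here $|z'-z|\le2z^2/\sqrt t$, and $z'$ lies between $2z/3$ and $2z$. Hence
$$
|\Phi_{\bar\sigma}(z')-\Phi_{\bar\sigma}(z)|\le Ct^{-1/2}z^2e^{-cz^2}\le Ct^{-1/2}.
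$$
Together with (11), this gives $|F(z)-\Phi_{\bar\sigma}(z)|\le C\Lambda t^{-1/4}$ for $|z|\le\sqrt t/2$. The bound extends to all $z$, because $F$ is monotone and the Gaussian mass outside this interval is at most $C/t$. This proves (c), with $\sigma_\nu=2\nu\sigma/B$. ∎

## 5. Proof of the Proposition

Choose first $\delta\in(0,\frac12]$ and then $N$ so that
$$
\delta c_D^2\le\gamma\nu^2,\qquad \delta\nu\alpha_N\ge1+\gamma B. \tag{12}
$$
Let $\Pi_N$ be the projection onto the span of $e_1,\dots,e_N$, and set
$$
R(v,v')=\|v-v'\|^\delta\,W(v)^{1/2}.
$$

**Lemma.** *There is a decreasing function $p:[0,\infty)\to(0,1]$, with $1-p(x)\le Cx$, having the following property. For $v,v'\in H$, $x=R(v,v')$ and $t>0$, some coupling $\pi$ of $P_t(v,\cdot)$ and $P_t(v',\cdot)$ satisfies*
$$
\int(1\wedge AR)\,d\pi\le Ae^{-t/2}x+1-p(x)\qquad\text{for all }A>0 .
$$

*Proof.* If $x=0$, use the diagonal coupling. Otherwise let $u$ solve (1) with $u_0=v$, and define
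$$
\mathcal E_s=e^{2\gamma M_s-2\gamma^2\langle M\rangle_s},\qquad \tau=\inf\{s:\mathcal E_s\ge2+1/x\},\qquad G=\{\tau=\infty\}.
$$
Since $\mathcal E$ is a positive supermartingale starting at $1$, we have $\mathbb P(G)\ge\frac{1+x}{1+2x}\ge\frac12$.

*Synchronization.* Let $\tilde u$ start at $v'$ and solve (1) with the same noise and the additional force $\frac12\nu\alpha_N1_{\{s\le\tau\}}\Pi_Nw$, where $w=u-\tilde u$. Up to time $\tau$,
$$
\begin{aligned}
\frac{d}{ds}\|w\|^2&=-2\nu\|\nabla w\|^2-\nu\alpha_N\|\Pi_Nw\|^2-2((w\cdot\nabla)u,w)\\
&\le\bigl(c_D^2\nu^{-1}\|\nabla u\|^2-\nu\alpha_N\bigr)\|w\|^2 .
\end{aligned}
$$
Here we bounded the trilinear term by $\nu\|\nabla w\|^2+c_D^2\nu^{-1}\|\nabla u\|^2\|w\|^2$, and used $\|\nabla w\|^2+\alpha_N\|\Pi_Nw\|^2\ge\alpha_N\|w\|^2$. By Gronwall's lemma and (12),
$$
\|w_s\|^{2\delta}\le\|w_0\|^{2\delta}\exp\Bigl(\gamma\nu\int_0^s\|\nabla u_r\|^2dr-(1+\gamma B)s\Bigr).
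$$
Multiplying by $W(u_s)$ and using (2) and (4), we find
$$
\|w_s\|^{2\delta}\le R(u_s,\tilde u_s)^2\le x^2e^{-s}\mathcal E_s\le(x+2x^2)e^{-s}\qquad(s\le\tau). \tag{13}
$$

*Cost of the force.* The additional force shifts $\beta=(\beta_1,\dots,\beta_N)$ by $\int h\,ds$, where
$$
h_j=\frac{\nu\alpha_N}{2b_j}\,1_{\{s\le\tau\}}(w,e_j).
$$
By (13), $\int_0^\infty|h|^2ds\le m^2$ for the deterministic number $m=C(x+2x^2)^{1/(2\delta)}$. Put
$$
Z=\exp\Bigl(-\int_0^th\cdot d\beta-\frac12\int_0^t|h|^2ds\Bigr).
$$
By Girsanov's theorem, $\tilde u_t$ has law $P_t(v',\cdot)$ under $Z\,d\mathbb P$. By the Itô isometry, $\mathbb E|\log Z|\le m+m^2/2$.

*The coupling.* Let $\pi_0$ be the image of the measure $1_G(1\wedge Z)\,d\mathbb P$ under $(u_t,\tilde u_t)$. Its marginals are dominated by $P_t(v,\cdot)$ and $P_t(v',\cdot)$. By Jensen's inequality on $G$, its mass is at least
$$
\mathbb E\bigl[1_Ge^{-|\log Z|}\bigr]\ge\mathbb P(G)\,e^{-\mathbb E|\log Z|/\mathbb P(G)}\ge\frac{1+x}{1+2x}\,e^{-2m-m^2}=:p(x).
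$$
The function $p$ is positive and decreasing. Since $\delta\le\frac12$, we have $m\le Cx$ for $x\le1$, so $1-p(x)\le Cx$ for all $x$.

By (13) and $\mathbb E\mathcal E_t\le1$, we have $\int R\,d\pi_0\le e^{-t/2}x$. Complete $\pi_0$ to a coupling by adding the normalized product of the missing parts of its two marginals. The added mass is at most $1-p(x)$, which proves the Lemma. ∎

**Contraction.** Fix $A\ge1$ such that $1-p(x)\le Ax/2$ for all $x$. On $H\times H$, put
$$
d=1\wedge AR,\qquad S(v,v')=W(v)+W(v'),\qquad \mathcal K=\{S\le8C_0\}.
$$
Let $x_0=\sup_{\mathcal K}R<\infty$, and choose $t_*\ge3$ with $Ae^{-t_*/2}x_0\le p(x_0)/2$. Given $(v,v')$, let $\pi$ be the coupling from the Lemma at time $t_*$. Below, functions outside an integral are evaluated at $(v,v')$.

If $d<1$, the Lemma gives $\int d\,d\pi\le(e^{-3/2}+\frac12)d\le\frac34d$. If $d=1$, the integral is at most $1$, and on $\mathcal K$ it is at most $1-p(x_0)/2$. Also, (5) gives $\int S\,d\pi\le S/4+2C_0$. So there is a constant $\rho_0<1$ such that
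$$
\begin{array}{lll}
\text{on }\mathcal K:&\ \int d\,d\pi\le\rho_0d,&\ \int S\,d\pi\le S+2C_0;\\[4pt]
\text{off }\mathcal K:&\ \int d\,d\pi\le d,&\ \int S\,d\pi\le S/2.
\end{array}
$$
Choose $\ell>0$ with $\rho_0(1+2C_0/\ell)<1$, and let $\tilde d=\sqrt{d\,(\ell+S)}$. The Cauchy–Schwarz inequality and $S\ge2$ give
$$
\int\tilde d\,d\pi\le\rho\,\tilde d,\qquad \rho^2=\max\Bigl\{\rho_0\Bigl(1+\frac{2C_0}{\ell}\Bigr),\ \frac{\ell+1}{\ell+2}\Bigr\}<1 .
$$
Consequently, if a measurable function $f$ satisfies $|f(v)-f(v')|\le\tilde d(v,v')$ for all $v,v'$, then so does $\rho^{-1}P_{t_*}f$.

**Convergence.** Since $1\wedge\|v-v'\|\le d\le\sqrt d$, we have
$$
|q(v)-q(v')|\le B\,(1\wedge\|v-v'\|)\,(1+\|v\|+\|v'\|)^2\le C\tilde d(v,v').
$$
Iterating the contraction gives
$$
|P_{nt_*}q(v)-P_{nt_*}q(v')|\le C\rho^n\,(W(v)+W(v'))^{1/2}.
$$
For $t,t'\ge nt_*$, integrate this against $P_{t-nt_*}(v,\cdot)\otimes P_{t'-nt_*}(0,\cdot)$ and use (5):
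$$
|P_tq(v)-P_{t'}q(0)|\le C\rho^n\,W(v)^{1/2}.
$$
Taking $v=0$ shows that $P_{t'}q(0)$ converges to some $\sigma^2\ge0$. Taking $n=\lfloor t/t_*\rfloor$ and letting $t'\to\infty$ gives the estimate in the Proposition.

**Positivity of $\sigma$.** Let $u_0=0$ and $y_t=(u_t,e_1)$. By (1) and integration by parts,
$$
dy_t=f_t\,dt+b_1d\beta_1,\qquad f_t=-\nu\alpha_1y_t+((u_t\cdot\nabla)e_1,u_t).
$$
Since $|f_t|\le C(1+\|u_t\|^2)$, (6) shows that $\mathbb Ef_t^2$ is bounded. If $\sigma=0$, then $\mathbb Ey_t^2\le b_1^{-2}P_tq(0)\to0$. Itô's formula and the Cauchy–Schwarz inequality would then give
$$
b_1^2=\mathbb Ey_{t+1}^2-\mathbb Ey_t^2-2\int_t^{t+1}\mathbb E[y_sf_s]\,ds\longrightarrow0,
$$
contradicting $b_1>0$. This completes the proof of the Proposition, and of the Theorem. ∎
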